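\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}

\title{A Short Analysis of Round Robin for\\ Stochastic Score Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a patient's risk class is given by the interval containing the number of positive results among $n$ independent tests. We want to learn the class using few tests on average. Gkenosis, Grammel, Hellerstein, and Kletenik showed that alternating between the tests most likely and least likely to be positive costs at most 4 times as much as the best adaptive strategy. A factor of 2 was obtained in later work. We derive the factor 2 for their algorithm from a single observation, proved by a short induction: a strategy limited to $t$ tests needs only the $t$ most likely and the $t$ least likely ones. The proof does not condition on the class or use verification strategies. We also give a short analysis of their algorithm for the Unanimous Vote function, which lowers its guarantee from the golden ratio to $3/2$.
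\end{abstract}

\section{Introduction}

A clinic has nine tests for a disease, and calls a patient's risk moderate when three to six of them are positive. Once it has seen three positive and three negative results, it can report moderate risk and skip the other tests. How soon this happens depends on the order of testing.

The Stochastic Score Classification (SSClass) problem of Gkenosis et al.~\cite{GGHK} asks for the best order. We study its unweighted, unit-cost version. There are independent bits $x_1,\dots,x_n$ with known probabilities $p_i=\Pr[x_i=1]\in(0,1)$, and a partition of $\{0,\dots,n\}$ into \emph{scoring intervals}. The \emph{class} $f(x)$ is the interval containing $\sum_i x_i$. A strategy queries bits, at cost 1 each, until the answers determine $f(x)$. An \emph{adaptive} strategy may use earlier answers to choose its next query, while a \emph{non-adaptive} one follows a fixed order. Let $\OPT$ be the least expected cost of an adaptive strategy.

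The principal theorem of Gkenosis et al.~\cite[Theorem~2]{GGHK} says that a non-adaptive round robin has expected cost at most $4\,\OPT$. Their proof fixes a class and considers the cost of \emph{verifying} each of its two endpoints. An exchange argument finds the best permutation for each task, an induction shows that adaptivity does not help with it, and the cost of the round robin is then charged to the two tasks. Verification had been studied earlier by Das et al.~\cite{Das}.

Grammel et al.~\cite{GHKL} later gave a non-adaptive 2-approximation. As Liu~\cite{Liu} describes it, the unit-cost analysis again relies on the optimality of a sorted order for verification within a class.\footnote{Our account of~\cite{GHKL} is second-hand and follows~\cite{Liu,PS}.} For arbitrary costs, Liu~\cite{Liu} and Plank and Schewior~\cite{PS} obtained factors $6$ and $3+2\sqrt2$, respectively, by conditioning on the class and dividing the execution into two phases. Ghuge et al.~\cite{GGN} obtained a constant factor for weighted scores. For unit costs, Nielsen et al.~\cite{NRS} gave a PTAS for the best non-adaptive strategy.

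The second main result of Gkenosis et al.~\cite[Theorem~3]{GGHK} concerns the \emph{Unanimous Vote} function, whose intervals are $\{0\}$, $\{1,\dots,n-1\}$, and $\{n\}$. It bounds the expected cost of a truncated round robin by $\varphi\,\OPT$, where $\varphi=(1+\sqrt5)/2$. Duman Keles et al.~\cite{DHMMY} have since shown how to compute an optimal order for this function. Using other orders, they also proved bounds of $3/2$ and $1.2+o(1)$ relative to $\OPT$.

\section{Results and open questions}

Our main contribution is a short, self-contained proof that the round robin of~\cite{GGHK} has expected cost at most $2\,\OPT$. We claim the argument, and not the constant.

We fix a number of queries $t$ instead of a class. Whether $t$ answers determine the class depends only on the answers, and not on which bits supplied them. The probability of success is affine in the bias of the first bit queried, so a bit of intermediate bias can be traded for a more extreme one. By induction, only $2t$ bits are ever needed, and these are the bits that the round robin reads first. This one step does the work of the exchange argument, the separate treatment of adaptivity, and the charging. It also compares the entire cost distributions, and not just their means.

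Moving a parameter of an affine function to an endpoint is a standard device. The closest use we know is by Brody et al.~\cite{BDHL}: if coins may be flipped repeatedly, then some optimal non-adaptive sequence for Unanimous Vote uses only the two extreme coins. Our lemma is an analogue for adaptive strategies that read each bit once. Comparing the probabilities of finishing within given budgets is also familiar~\cite{GGN,NRS}. In particular, Nielsen et al.\ compare two non-adaptive strategies by matching tests with both more likely and less likely ones.

We also reprove the second main result of~\cite{GGHK}. The original proof divides the cost into three parts and bounds three ratios. We use one inductive inequality, which gives $3/2<\varphi$ for the same algorithm.

The adaptivity gap for unit-cost SSClass, that is, the worst ratio of the best non-adaptive cost to $\OPT$, lies between $3/2$ and $2$~\cite{PS,GHKL}. We do not determine it. A smaller upper bound would need a different order, since 2 is tight for the round robin (Appendix~\ref{app:tight}).

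\section{Table of Results}

\begin{table}[H]
\centering
\caption{Unit-cost guarantees relative to the adaptive optimum}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|c|c}
function & algorithm & in~\cite{GGHK} & here \\ \hline
any scoring intervals & Round Robin & $4$ & $2$ [Sec.~\ref{sec:rr}] \\ \hline
Unanimous Vote & Truncated Round Robin & $\varphi$ & $3/2$ [Sec.~\ref{sec:trr}]
\end{tabular}
\end{table}

\section{Further definitions and background}

We write $C(\A)$ for the cost of strategy $\A$, a random variable depending on $x$. Number the bits so that $p_1\ge\dots\ge p_n$. For $0\le t\le n$, let
\[
E_t=\{x_1,\dots,x_t\}\cup\{x_{n+1-t},\dots,x_n\}
\]
consist of the first $t$ and the last $t$ bits. The two parts may overlap.

A \emph{$t$-query tree} is a decision tree that queries exactly $t$ distinct bits on every root-to-leaf path. Its \emph{answer string} is the element of $\{0,1\}^t$ listing the answers in the order received. The string does not record which bits were queried. Given $W\subseteq\{0,1\}^t$, the tree's \emph{success probability for $W$} is the probability that its answer string lies in $W$.

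\section{Constant-factor bounds for unit costs}

\subsection{The Round Robin Algorithm}
\label{sec:rr}

The round robin of~\cite{GGHK} takes turns between two lists, one sorted by decreasing $p_i$ and one by increasing $p_i$. With unit costs it is Algorithm~\ref{alg:rr}, which we call $\RR$. The two queries of a round may come in either order, and a repeated query may be charged again. Appendix~\ref{app:ties} covers lists that break ties independently.

\begin{algorithm}[H]
\caption{Round Robin~\cite{GGHK}}
\label{alg:rr}
\begin{algorithmic}
\FOR{$t=1,\dots,n$}
\STATE Query $x_t$ and $x_{n+1-t}$, halting as soon as $f(x)$ is determined
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:rr}
For every adaptive strategy $\A$ and every integer $t\ge0$,
\begin{equation}
\label{eq:tail}
\Pr[C(\RR)\le 2t]\ \ge\ \Pr[C(\A)\le t].
\end{equation}
Consequently, $\Ex[C(\RR)]\le2\,\OPT$.
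\end{theorem}

The proof needs one lemma.

\begin{lemma}
\label{lem:extreme}
Let $0\le t\le n$ and $W\subseteq\{0,1\}^t$. Among the $t$-query trees with maximum success probability for $W$, there is one that queries only bits of $E_t$.
\end{lemma}

\begin{proof}
We use induction on $t$, for all collections of bits at once. The case $t=0$ is trivial. For $t\ge1$, take an optimal tree and let $x_i$ be its root. By independence, its success probability is
\begin{equation}
\label{eq:affine}
(1-p_i)\,s_0+p_i\,s_1,
\end{equation}
where $s_b$ is the success probability, for $\{w: bw\in W\}$, of the subtree entered on answer $b$. Apply the induction hypothesis to the $n-1$ bits other than $x_i$. We may then assume that both subtrees query only the first $t-1$ and the last $t-1$ of those bits. All of these lie in $E_t$, so we are done if $x_i\in E_t$.

Otherwise $t<i<n+1-t$. Then neither subtree queries $x_t$ or $x_{n+1-t}$, so either bit can replace $x_i$ at the root. Since \eqref{eq:affine} is affine in $p_i$ and $p_t\ge p_i\ge p_{n+1-t}$, one of the two replacements does not decrease it.
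\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rr}]
Since $C(\RR)\le2n$, it is enough to prove \eqref{eq:tail} for $t\le n$. If $t$ distinct bits have been queried and $k$ of them are 1, the possible scores are $k,\dots,k+n-t$. Whether the class is determined therefore depends only on the answer string. Let $W\subseteq\{0,1\}^t$ be the set of strings that determine it.

Cut $\A$ off after $t$ queries, and pad its shorter paths with queries to unread bits. This gives a $t$-query tree with success probability at least $\Pr[C(\A)\le t]$. By Lemma~\ref{lem:extreme}, a tree querying only $E_t$ does at least as well. Whenever that tree succeeds, the values of the bits in $E_t$ determine the class. The first $2t$ queries of $\RR$ cover $E_t$, so in that event $C(\RR)\le2t$. This proves \eqref{eq:tail}.

Taking $\A$ optimal and summing over $t$, we get
\[
\Ex[C(\RR)]\ \le\ 2\sum_{t\ge0}\Pr[C(\RR)>2t]\ \le\ 2\sum_{t\ge0}\Pr[C(\A)>t]\ =\ 2\,\OPT.\qedhere
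\]
\end{proof}

No non-adaptive strategy has expected cost below $\OPT$. Hence $\RR$ is a 2-approximation for both the adaptive and the non-adaptive problem, and the adaptivity gap is at most 2.

\subsection{The Unanimous Vote Function}
\label{sec:trr}

For this function, with $n\ge2$, querying ends when two answers differ or no bits remain. The Truncated Round Robin (TRR) of~\cite{GGHK} has a parameter $c$. It builds one order for each choice of the first bit, calling that bit $x_0$ and numbering the rest so that $p_1\ge\dots\ge p_{n-1}$. The order is given by Algorithm~\ref{alg:trr}, with ties broken arbitrarily.

\begin{algorithm}[H]
\caption{Truncated Round Robin with first bit $x_0$~\cite{GGHK}}
\label{alg:trr}
\begin{algorithmic}
\STATE Query $x_0$; from now on, halt as soon as $f(x)$ is determined
\FOR{$l=1,2,\dots$}
\IF{$p_l\le c$ or $l=n-l$}
\STATE (a) Query all remaining bits in the order $x_l,\dots,x_{n-l}$
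\ELSIF{$p_{n-l}\ge1-c$}
\STATE (b) Query all remaining bits in the order $x_{n-l},\dots,x_l$
\ELSE
\STATE (c) Query $x_l$ and $x_{n-l}$, starting with the one whose probability is nearer to $1/2$
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

TRR outputs the cheapest of these $n$ orders. They are easy to compare, since an order $\pi$ has expected cost
\[
1+\sum_{k=1}^{n-1}\Bigl(\prod_{j=1}^k p_{\pi(j)}+\prod_{j=1}^k(1-p_{\pi(j)})\Bigr).
\]

\begin{theorem}
\label{thm:trr}
For $1/3\le c<1/2$, the order output by TRR has expected cost at most $\frac32\OPT$. This includes the value $c=(3-\sqrt5)/2\approx0.382$ used in~\cite{GGHK}.
\end{theorem}

\begin{proof}
Let $x_0$ be the first query of an optimal adaptive strategy. It suffices to compare that strategy with the order starting at $x_0$, conditioned on each value of $x_0$. The problem and the order are symmetric under complementing all bits, so assume $x_0=0$. Both strategies now query until they find a 1 or run out of bits.

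Put $q_l=1-p_l$, and define $A_n=0$ and $A_l=1+q_lA_{l+1}$ for $1\le l<n$. Thus $A_l$ is the expected cost of searching for a 1 in the order $x_l,\dots,x_{n-1}$. Any $k$ of the bits $x_1,\dots,x_{n-1}$ are all 0 with probability at least $q_1\cdots q_k$. Hence the optimal strategy has conditional expected cost at least
\[
1+\sum_{k=0}^{n-2}q_1\cdots q_k=1+A_1.
\]

Let $R_l$ be the expected number of queries that Algorithm~\ref{alg:trr} makes from iteration $l$ on, given that all earlier answers were 0. We show by downward induction on $l$ that
\begin{equation}
\label{eq:inv}
R_l\le\tfrac32A_l+\tfrac12 .
\end{equation}
If no bits remain, then $R_l=0$. In case (a), $R_l\le A_l$. In case (b), every query finds a 1 with probability at least $1/2$, so $R_l\le2$, while $A_l\ge1$.

In case (c), let $q$ be the probability that the first of the two bits is 0. We have $|q-\frac12|\le|q_l-\frac12|$ and $q_l<1-c\le\frac23$, so
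$q\le\max\{q_l,1-q_l\}\le1-\frac12q_l$. Therefore
\[
R_l=1+q+q_lq_{n-l}R_{l+1}
\le2-\tfrac12q_l+q_l\bigl(\tfrac32A_{l+1}+\tfrac12\bigr)
=\tfrac32A_l+\tfrac12 .
\]
This proves \eqref{eq:inv}. At $l=1$ it gives $1+R_1\le\frac32(1+A_1)$, as required.
\end{proof}

\appendix
\section{Related Material}

\subsection{Arbitrary tie-breaking}
\label{app:ties}

When some probabilities are equal, the two sorted lists need not be reverses of each other. Theorem~\ref{thm:rr} still holds, with $E_t$ defined as the union of their prefixes of length $t$.

Only one step must be added to the proof of Lemma~\ref{lem:extreme}, before the induction hypothesis is applied. If the root $x_i$ is outside $E_t$ but has the same probability as a bit in $E_t$, exchange those two labels throughout the tree. This preserves the success probability and puts the root in $E_t$. If there is no such bit, then all probabilities in one prefix exceed $p_i$, and all those in the other are below $p_i$. The prefixes are then disjoint, so their last entries lie outside $E_{t-1}$ and play the roles of $x_t$ and $x_{n+1-t}$.

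\subsection{Tightness of the factor 2}
\label{app:tight}

Take $n=2k$, with scoring intervals $\{0,\dots,k-1\}$ and $\{k,\dots,2k\}$. Give $k$ bits probability $1-\varepsilon$ and the other $k$ probability $\varepsilon$. As $\varepsilon\to0$, with probability tending to 1 the first group is all 1 and the second is all 0. On this input, reading the first group determines the class at cost $k$, whereas $\RR$ pays at least $2k-1$. Letting $k$ grow shows that the constant in Theorem~\ref{thm:rr} cannot be lowered.

\end{document}
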